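\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\ebpm}{\end{pmatrix}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
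\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{A converse theorem for modular forms with a single additive twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, at every level, an Euler product of degree two comes from a modular form as soon as it satisfies two functional equations: its own, and that of one additive twist. The twist is fixed in advance, almost every choice works, and its root number may be arbitrary. More generally, we show that the conjectural converse theorem of Bettin et al., in which the Euler product is replaced by twists by Ramanujan sums, holds once this one functional equation is added to its hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Converse theorems recognise modular forms from the analytic properties of their $L$-series. The first example is due to Hecke \cite{Hec}, who showed that for level $N\le 4$ one functional equation is enough. For $N\ge5$ that functional equation has an infinite-dimensional space of solutions, and Weil \cite{Wei} restored the theorem by also assuming functional equations for twists.

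However, the number of twists needed in Weil's theorem grows with the level. It is expected that no twists are needed when the $L$-series has an Euler product, but this is known only for some levels $N\le36$. To our knowledge, it has not been shown that an Euler product reduces the number of functional equations to any bound independent of $N$.

In this paper we show that two functional equations suffice for every $N$. We first state the result in the special case of Euler products with trivial character. For a sequence $(f_n)_{n\ge1}$ of polynomial growth and $\alpha\in\Q$, set $e(z):=e^{2\pi i z}$ and
\begin{equation}\label{addtwist}
f(z)=\sum_{n=1}^\infty f_ne(nz),\qquad
\Lambda_f(s,\alpha):=(2\pi)^{-s}\Gamma(s)\sum_{n=1}^\infty\frac{f_ne(n\alpha)}{n^s}.
\end{equation}
By a \emph{fraction} we will mean a rational number $a/q$ with $1\le a\le q$ and $\gcd(q,Na)=1$. There are $\asymp_N R^2$ fractions with $q\le R$. We say that a statement holds for \emph{almost every} fraction if it fails for only $o(R^2)$ of these as $R\to\infty$.

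\begin{theorem}\label{special}
Let $N$ be a positive integer and $k$ a positive even integer. Almost every fraction $a/q$ has the following property.

Let $(f_n)_{n\ge1}$ be any sequence such that $f_n=O(n^k)$ and
\[
\sum_{n=1}^\infty \frac{f_n}{n^s}=\Big(\sum_{d\mid N^\infty}\frac{f_d}{d^s}\Big)\prod_{p\nmid N}\big(1-\lambda_pp^{-s}+p^{k-1-2s}\big)^{-1}
\]
for some $\lambda_p\in\C$. Suppose that $\Lambda_f(s,0)$ and $\Lambda_f(s,a/q)$ continue to entire functions of finite order and that, for some $\epsilon\in\C$,
\[
\Lambda_f(s,0)=\pm N^{\frac k2-s}\Lambda_f(k-s,0),\qquad
\Lambda_f\Big(s,\frac aq\Big)=\epsilon\,(Nq^2)^{\frac k2-s}\Lambda_f\Big(k-s,\frac bq\Big),
\]
where $Nab\equiv-1\bmod q$. Then $f$ is a modular form of weight $k$ for $\Gamma_0(N)$.
\end{theorem}

The fraction is chosen before the sequence, so the same two functional equations test all Euler products of the given weight and level. Every modular form of weight $k$ satisfies $f_n=O(n^k)$, and the exponent $k$ can be replaced by any other fixed exponent. We assume neither the Ramanujan bound nor any lower bound for the coefficients.

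The general statement (Theorem~\ref{main}) allows any positive integral weight and any character, and does not require an Euler product. Its setting is that of a conjecture of Bettin, Bober, Booker, Conrey, Lee, Molteni, Oliver, Platt and Steiner \cite[Conjecture~1.1]{BBB}, according to which the functional equations of the twists by Ramanujan sums imply modularity. We prove that they do so together with one further functional equation. We do not prove the conjecture itself, and our argument does not exhibit an explicit fraction $a/q$.

\section{Context and previous work}\label{context}

Without an Euler product, or a substitute for it, no result like Theorem~\ref{special} is possible. For prime level $p$, Steiner \cite{Ste} showed that about $p/6$ additive twists imply modularity and observed that this number is essentially optimal. He also constructed series which are not modular for any congruence subgroup but satisfy the functional equations for all primitive characters of modulus up to about $\sqrt{p/3}$.

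The use of an Euler product in place of twists goes back to Conrey and Farmer \cite{CF}. Their results were extended in \cite{BCOZ, Zha} and by Booker, Lee and Zubrilina \cite{BLZ}, who prove the twistless converse theorem for all $N\le36$ other than $29$ and $31$, with the Euler factors of a newform at the primes dividing $N$. The conjecture of \cite{BBB} is proved in that paper for $N\le9$ and $N\in\{11,15,17,23\}$.

For general $N$, the results closest to ours use a single \emph{modulus}. Diaconu, Perelli and Zaharescu \cite{DPZ} showed that, for Euler products, the twists by all primitive characters modulo one suitable prime $q$ suffice. By \cite[Theorem~2.5]{BBB}, the same is true in the setting of Ramanujan sums, for almost all primes $q$. This amounts to $q-2$ additional functional equations, with $q$ large in terms of $N$, and we replace them by one. Root numbers were first left unspecified, for the full family of character twists, by Booker \cite{Boo}.

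Our proof has three steps. In the first (\S\ref{solutions}) we show that the solutions of the functional equations of \cite{BBB} with a given growth exponent form a finite-dimensional space. The method here is that of \cite{BLZ}, where it is shown that there are finitely many Euler products of given weight, level and growth. Both the spanning argument based on the theorems of Cobham and Furstenberg and the comparison of two Hecke operators are taken from that paper. We cannot quote its spanning theorem, because that theorem uses moduli which are not coprime to $N$, so we give a complete proof of the version we need.

The other two steps (\S\ref{converse}) lead from finiteness to modularity. We show that a solution whose translates by $\Gamma_0(N)$ span a finite-dimensional space is modular. This extends \cite[Theorems~2.2 and~2.3]{BBB} and, like the first of these, it rests on the independence of roots of unity. We then show that, for the remaining solutions, almost every element of $\Gamma_0(N)$ moves the entire solution space off itself. This is a linear analogue, with densities, of B.~H.~Neumann's lemma \cite{Neu} that a group is not a finite union of cosets of subgroups of infinite index.

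\section{Twists of Fourier series}\label{prel}

We fix positive integers $N$ and $k$ and a Dirichlet character $\xi$ modulo $N$ with $\xi(-1)=(-1)^k$. We write $\Gamma=\Gamma_0(N)$, and $\cD$ for the set of positive integers coprime to $N$. For a real matrix $\gamma=\sm a&b\\c&d\esm$ of positive determinant and a function $h$ on the upper half-plane $\HH$, we set
\[
(h|\gamma)(z):=(\det\gamma)^{k/2}(cz+d)^{-k}h(\gamma z).
\]
For $\gamma\in\Gamma$ we put $\xi(\gamma):=\xi(d)$. We will use the matrices
\[
S_x=\bpm1&x\\0&1\ebpm,\qquad B_m=\bpm m&0\\0&1\ebpm,\qquad W_M=\bpm0&-1\\M&0\ebpm,\qquad U=\bpm1&0\\N&1\ebpm .
\]
Note that $h|W_M^2=(-1)^kh$ and $U=W_NS_{-1}W_N^{-1}$.

Let $\cS$ be the space of series $h(z)=\sum_{n\ge1}h_ne(nz)$ with coefficients of polynomial growth, and write $\Lambda_h(s):=\Lambda_h(s,0)$. We recall Hecke's correspondence (see \cite[Theorem~4.3.5]{Miy}).

\begin{lemma}\label{hecke}
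Let $h_1,h_2\in\cS$ and let $M$ be a positive integer. Then $h_1|W_M=h_2$ if and only if $\Lambda_{h_1}$ and $\Lambda_{h_2}$ continue to entire functions of finite order and satisfy $\Lambda_{h_1}(s)=i^kM^{k/2-s}\Lambda_{h_2}(k-s)$.
\end{lemma}

The twist of $h\in\cS$ by the Ramanujan sum $c_q(n)=\sum_{a\bmod q,\,(a,q)=1}e(an/q)$ is
\[
h^{(q)}(z):=\sum_{n=1}^\infty h_nc_q(n)e(nz)=\sum_{\substack{a\bmod q\\(a,q)=1}}(h|S_{a/q})(z).
\]
Sorting the numbers $b/d$ by their denominators, we see that
\begin{equation}\label{complete}
\sum_{b\bmod d}h\Big(z+\frac bd\Big)=\sum_{q\mid d}h^{(q)}(z).
\end{equation}

\begin{definition}
Let $V$ be the space of pairs $(f,g)\in\cS^2$ such that, for every $q\in\cD$, the functions $\Lambda_{f^{(q)}}$ and $\Lambda_{g^{(q)}}$ continue to entire functions of finite order and
\[
\Lambda_{f^{(q)}}(s)=i^k\xi(q)(Nq^2)^{\frac k2-s}\Lambda_{g^{(q)}}(k-s).
\]
For $\sigma>0$, let $V_\sigma$ be the subspace of pairs with $f_n,g_n=O(n^\sigma)$.
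\end{definition}

The conjecture of \cite{BBB} states that $f\in M_k(\Gamma_0(N),\xi)$ for every $(f,g)\in V$. By Lemma~\ref{hecke}, the conditions defining $V$ are equivalent to
\begin{equation}\label{modrel}
f^{(q)}|W_{Nq^2}=\xi(q)g^{(q)}\qquad\text{for all }q\in\cD.
\end{equation}
The case $q=1$ gives $f|W_N=g$, and hence $f|S_1=f|U=f$. Therefore, for $\gamma\in\Gamma$, the function $f|\gamma$ depends only on the top row of $\gamma$. For $q\in\cD$ and $a$ coprime to $q$, we let $\gamma_{q,a}=\sm q&-a\\-Nb&*\esm$ be any element of $\Gamma$ with top row $(q,-a)$. Then $Nab\equiv-1\bmod q$ and $\xi(\gamma_{q,a})=\overline{\xi(q)}$.

The next lemma is essentially contained in \cite{BBB}.

\begin{lemma}\label{translate}
Let $(f,g)\in V$ and $q\in\cD$, and put $D_\gamma:=f|\gamma-\xi(\gamma)f$ for $\gamma\in\Gamma$. Then
\begin{equation}\label{defect}
\sum_{\substack{1\le a\le q\\(a,q)=1}}D_{\gamma_{q,a}}|S_{a/q}=0.
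\end{equation}
Further, let $\epsilon\in\C$ and $Nab\equiv-1\bmod q$. If $\Lambda_f(s,a/q)$ and $\Lambda_g(s,b/q)$ continue to entire functions of finite order and
\begin{equation}\label{extra}
\Lambda_f\Big(s,\frac aq\Big)=i^k\epsilon\,(Nq^2)^{\frac k2-s}\Lambda_g\Big(k-s,\frac bq\Big),
\end{equation}
then $f=\epsilon f|\gamma_{q,a}$.
\end{lemma}

\begin{proof}
The matrix identity $W_NS_{b/q}W_{Nq^2}=-Nq\cdot\gamma_{q,a}S_{a/q}$ gives
\begin{equation}\label{matrix}
f|\gamma_{q,a}S_{a/q}=(-1)^kg|S_{b/q}W_{Nq^2}.
\end{equation}
By \eqref{modrel}, the sum of the right-hand side over $a$ is $(-1)^kg^{(q)}|W_{Nq^2}=\overline{\xi(q)}f^{(q)}$. This is \eqref{defect}. By Lemma~\ref{hecke}, \eqref{extra} implies that $f|S_{a/q}=(-1)^k\epsilon\,g|S_{b/q}W_{Nq^2}$, and the last claim follows from \eqref{matrix}.
\end{proof}

For $m\in\cD$, we define the Hecke operators $T_m$ and $\widetilde T_m$ on $\cS$ by
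\[
(T_mh)_n=\sum_{d\mid(m,n)}\xi(d)d^{k-1}h_{mn/d^2},\qquad
(\widetilde T_mh)_n=\xi(m)\sum_{d\mid(m,n)}\overline{\xi(d)}d^{k-1}h_{mn/d^2},
\]
and we set $T_m(f,g):=(T_mf,\widetilde T_mg)$. The $T_m$ commute with each other, as do the $\widetilde T_m$. For $p\in\cD$ prime, both families satisfy the same recursion
\begin{equation}\label{recursion}
T_pT_m=T_{pm}+\xi(p)p^{k-1}T_{m/p},
\end{equation}
where the last term is omitted if $p\nmid m$.

\begin{lemma}\label{stable}
A pair $(f,g)\in\cS^2$ belongs to $V$ if and only if $(T_mf)|W_N=\widetilde T_mg$ for all $m\in\cD$. In particular, $V$ is stable under $T_p$ for every prime $p\nmid N$.
\end{lemma}

\begin{proof}
From the definitions and \eqref{complete} we obtain
\[
m^{1-\frac k2}(T_mf)|B_m=\sum_{dqr=m}\xi(d)f^{(q)}|B_{d^2},\qquad
m^{1-\frac k2}(\widetilde T_mg)|B_m=\sum_{dqr=m}\xi(dq)g^{(q)}|B_{r^2}.
\]
Up to positive scalars, $B_mW_{Nm^2}=W_NB_m$ and $B_{d^2}W_{Nm^2}=W_{Nq^2}B_{r^2}$. We apply $W_{Nm^2}$ to the first identity and subtract the second, to get
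\[
m^{1-\frac k2}\big((T_mf)|W_N-\widetilde T_mg\big)\big|B_m=\sum_{dqr=m}\xi(d)\big(f^{(q)}|W_{Nq^2}-\xi(q)g^{(q)}\big)\big|B_{r^2}.
\]
The equivalence with \eqref{modrel} follows by induction on $m$. The last claim then follows from \eqref{recursion}.
\end{proof}

\section{The space of solutions of the functional equations}\label{solutions}

Our goal in this section is the following.

\begin{theorem}\label{finite}
For every $\sigma>0$, the space $V_\sigma$ is finite-dimensional.
\end{theorem}

\subsection{A spanning statement}

Put $\eta:=1/(4\sqrt N)$. For a function $x$ on $\Z/Q\Z$ and $d\mid Q$, we define a function on $\Z/(Q/d)\Z$ by
\[
(\Tr_dx)(u):=\sum_{i\bmod d}x(u+iQ/d).
\]
Let $L$ be a finite set of primes in $\cD$ and let $Q\in\cD$ be divisible by all of them. We denote by $\cK_L(Q)$ the space of functions $x\colon\Z/Q\Z\to\F_2$ such that $\Tr_px=0$ for all $p\in L$ and
\begin{equation}\label{legal}
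(\Tr_dx)(u)=0\qquad\text{for all $d\mid Q$ and $u\in\Z$ with }|u|+1\le\eta Q/d.
\end{equation}
Following \cite{BLZ}, we say that $L$ is \emph{vanishing} if $\cK_L(Q)=0$ for some such $Q$.

For $m\in\cD$ and $0\le t<m$, put $(R_{m,t}x)(n):=x(mn+t)$. Then
\begin{equation}\label{rules}
\Tr_d\Tr_m=\Tr_{dm},\qquad \Tr_dR_{m,t}=R_{m,t}\Tr_d,\qquad R_{m',t'}R_{m,t}=R_{mm',\,mt'+t}.
\end{equation}
Since $|mu+t|+1\le m(|u|+1)$, it follows that $\Tr_m$ and $R_{m,t}$ map $\cK_L(mQ)$ into $\cK_L(Q)$. The functions $R_{m,t}x$ determine $x$, so $\cK_L(Q)=0$ implies $\cK_L(mQ)=0$.

\begin{lemma}\label{removal}
Suppose that $L$ contains a prime $\ell>2/\eta$, and let $c\ne c'$ be primes in $\cD\setminus L$. If $L\cup\{c\}$ and $L\cup\{c'\}$ are vanishing, then so is $L$.
\end{lemma}

\begin{proof}
We write $\cK$ for $\cK_L$ and $\cM$ for $\{c^ic'^j:i,j\ge0\}$.

\smallskip\noindent\emph{Step 1: an automatic sequence.}
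Choose $Q_1$ such that $\cK_{L\cup\{c\}}(Q_1)=\cK_{L\cup\{c'\}}(Q_1)=0$. For $Q\in Q_1\cM$, the kernel of $\Tr_c\colon\cK(cQ)\to\cK(Q)$ is $\cK_{L\cup\{c\}}(cQ)=0$, and the same holds for $c'$. Choose $Q_0\in Q_1\cM$ with $\dim\cK(Q_0)$ minimal. Then $\Tr_m\colon\cK(mQ_0)\to\cK(Q_0)$ is an isomorphism for every $m\in\cM$, and we use it to identify these spaces.

By \eqref{rules}, for $m\in\cM$ and $Q\in Q_0\cM$, the map $R_{m,t}\colon\cK(mQ)\to\cK(Q)$ becomes an element $A_{m,t}$ of the finite set $\End\cK(Q_0)$. It does not depend on $Q$, and
\begin{equation}\label{Arule}
A_{m',t'}A_{m,t}=A_{mm',\,mt'+t}.
\end{equation}
In particular, $m\mapsto A_{m,0}$ is multiplicative. Hence there are powers $r>1$ of $c$ and $r'>1$ of $c'$ such that $A_{r,0}$ and $A_{r',0}$ are idempotent. Put $\cM':=\{r^ir'^j:i,j\ge0\}$ and $E:=A_{rr',0}$, so that $EA_{m,0}=E$ for all $m\in\cM'$. For $t\ge0$ we define
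\[
w(t):=EA_{m,t}=A_{rr'm,\,t}\qquad(m\in\cM',\ m>t).
\]
By \eqref{Arule}, this is independent of $m$, and $w(rt'+t)=w(t')A_{r,t}$ for $0\le t<r$. Thus $w$ is $r$-automatic, and in the same way it is $r'$-automatic. Cobham's theorem \cite{Cob} states that a sequence which is automatic in two multiplicatively independent bases is eventually periodic. So there are $P\ge1$ and $t_0\ge0$ such that $w(t+P)=w(t)$ for $t\ge t_0$.

\smallskip\noindent\emph{Step 2: periodicity away from a finite set.}
Let $Q=Q_0m_1rr'm$ with $m_1,m\in\cM'$, and let $x\in\cK(Q)$. For $t_0\le t<m-P$, Step~1 gives $R_{rr'm,\,t+P}\,x=R_{rr'm,\,t}\,x$. Writing $\{\cdot\}$ for the fractional part, this means that
\begin{equation}\label{zone}
x(j+P)=x(j)\qquad\text{if}\quad\frac{t_0}{rr'm}\le\Big\{Q_0m_1\frac jQ\Big\}<\frac1{rr'}-\frac{P}{rr'm}.
\end{equation}
Let $Z$ be the set of $\theta\in\R/\Z$ such that $\{Q_0m_1\theta\}\notin(0,1/rr')$ for all $m_1\in\cM'$. It is a closed proper subset of $\R/\Z$, stable under multiplication by $r$ and by $r'$. By Furstenberg's theorem \cite{Fur}, such a set is finite and consists of rational points.

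Let $\delta>0$. The compact set of points at distance at least $\delta$ from $Z$ is covered by finitely many open sets of the form $\{\theta:\delta'<\{Q_0m_1\theta\}<1/rr'-\delta'\}$ with $\delta'>0$. Hence, if $Q=Q_0(rr')^n$ and $n$ is large in terms of $\delta$, then \eqref{zone} gives
\begin{equation}\label{periodic}
x(j+P)=x(j)\quad\text{for all $x\in\cK(Q)$, unless $j/Q$ is within $\delta$ of $Z$.}
\end{equation}

\smallskip\noindent\emph{Step 3: the points of $Z$.}
Let $Z_1$ consist of the points of $Z$ with denominator greater than $2/\eta$, and let $Z_0:=Z\setminus Z_1$. For each $\theta\in Z_1$, Dirichlet's theorem provides a prime $p_\theta\in\cD$ which divides no denominator of a point of $Z$, and such that $p_\theta\theta$ is within $\eta/2$ of an integer. Let $M$ be the product of these primes.

For $\theta\in Z_1$ and $0<i<p_\theta$, the point $\theta+i/p_\theta$ is not in $Z$. For $\theta\in Z_0$ and $0<i<\ell$, the point $\theta+i/\ell$ is not in $Z_0$, because its denominator is a multiple of $\ell$. We choose $\delta$ so small that these points are at distance greater than $4\delta$ from $Z$ and $Z_0$ respectively, and so that $2M\delta<\eta/4$.

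Let $Q=Q_0(rr')^n$ with $n$ large, let $x\in\cK(MQ)$, and put $y(j):=x(j+MP)-x(j)$. Applying \eqref{periodic} to the functions $R_{M,t}x$, we see that $y(j)=0$ unless $j/(MQ)$ is within $2\delta$ of some $\theta\in Z$. Suppose first that $\theta\in Z_1$ and write $p=p_\theta$. All terms of $(\Tr_py)(j)$ other than $y(j)$ vanish, so
\[
y(j)=(\Tr_px)(j+MP)-(\Tr_px)(j).
\]
Since $pj/(MQ)$ is within $3\eta/4$ of an integer, both terms on the right are zero by \eqref{legal} when $n$ is large. Thus $y$ is supported within $2\delta$ of $Z_0$. For the remaining $j$, the same reasoning gives $y(j)=(\Tr_\ell y)(j)$, and this is zero because $\ell\in L$.

Therefore $x$ has period $MP$. By \eqref{legal} with $d=1$, it vanishes at $0,\dots,MP-1$ when $n$ is large. Hence $\cK(MQ)=0$.
\end{proof}

\begin{proposition}\label{spanning}
For every prime $\ell>8\sqrt N$ with $\ell\nmid N$, the set $\{\ell\}$ is vanishing.
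\end{proposition}

\begin{proof}
We first note that a set $L$ of odd primes is vanishing if its product $P$ satisfies $\varphi(P)\le\eta P$. Indeed, the greatest common divisor in $\F_2[X]$ of the polynomials $\sum_{i=0}^{p-1}X^{iP/p}$, for $p\in L$, is the $P$-th cyclotomic polynomial. So each $x\in\cK_L(P)$ satisfies a linear recurrence of order $\varphi(P)$. By \eqref{legal} it vanishes at $0,\dots,\varphi(P)-1$, and hence everywhere.

Now choose odd primes $p_1<\dots<p_n$ in $\cD\setminus\{\ell\}$ with $\prod_{i=2}^n(1-1/p_i)\le\eta$. Then $\{\ell\}\cup J$ is vanishing for each $J\subset\{p_1,\dots,p_n\}$ with at least $n-1$ elements. By Lemma~\ref{removal} and descending induction on $|J|$, it is vanishing for every $J$, including the empty set.
\end{proof}

\subsection{An estimate near the real line}

For $F=(f,g)\in V$ and $\tau,\delta>0$, we write $y=\Im z$ and set
\[
\|F\|_{\tau,\delta}:=\sup_{y\ge\delta}\,y^{\tau+\frac k2}\max\big(|f(z)|,|g(z)|\big),\qquad \|F\|_\tau:=\sup_{\delta>0}\|F\|_{\tau,\delta}.
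\]
Let $X_\tau$ be the space of $F\in V$ with $\|F\|_\tau<\infty$. It is a Banach space, because \eqref{modrel} is preserved under locally uniform limits. We have $V_\sigma\subset X_{\sigma+1}$.

By the maximum principle, each $h\in\cS$ satisfies $|h(z)|\le e^{-2\pi(y-\delta)}\max_{\Im w=\delta}|h(w)|$ for $y\ge\delta$. Hence $\|F\|_{\tau,\delta}$ is always finite, and $X_\tau$ embeds continuously in $X_{\tau'}$ for $\tau'\ge\tau$. With Montel's theorem, it also follows that every bounded sequence in $X_\tau$ has a subsequence which is Cauchy for $\|\cdot\|_{\tau,\delta}$. Finally, the formula
\begin{equation}\label{Tp}
p\,(T_pf)(pz)=\sum_{i\bmod p}f\Big(z+\frac ip\Big)+\xi(p)p^kf(p^2z)
\end{equation}
and its analogue for $\widetilde T_p$ give
\begin{equation}\label{Tbound}
\|T_pF\|_\tau\le2p^{\tau+\frac k2}\|F\|_\tau .
\end{equation}

\begin{lemma}\label{estimate}
Let $\ell>8\sqrt N$ be a prime not dividing $N$. There are $C,\tau_0,y_0>0$ such that, for all $F\in V$, $\delta>0$, $\tau\ge\tau_0$ and $|\lambda|\le\ell^\tau/(4C)$,
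\begin{equation}\label{key}
\|F\|_{\tau,\delta}\le2C\ell^{-\tau}\|(T_\ell-\lambda)F\|_{\tau,\delta}+2\|F\|_{\tau,y_0}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $Q$ with $\cK_{\{\ell\}}(Q)=0$. The linear forms defining this space have integer coefficients and full rank modulo $2$, so they have full rank over $\Q$. Thus each value of a function $x\colon\Z/Q\Z\to\C$ is a fixed rational linear combination of the numbers $(\Tr_dx)(u)$ occurring in \eqref{legal} and the numbers $(\Tr_\ell x)(u)$.

Put $y_0:=\eta/Q$. We apply this to $x(j)=f(z+j/Q)$, where $0\le\Re z<1/Q$ and $\delta\le y\le y_0$. Write $w=z+u/Q$. If $d$ and $u$ are as in \eqref{legal}, then $|w|\le2\eta/d$. For $q\mid d$, the point $w'=W_{Nq^2}w$ therefore has $\Im w'=y/(Nq^2|w|^2)\ge4y$. By \eqref{modrel},
\[
y^{\tau+\frac k2}|f^{(q)}(w)|=y^\tau(\Im w')^{\frac k2}|g^{(q)}(w')|\le q\,4^{-\tau}\|F\|_{\tau,\delta},
\]
and by \eqref{complete}, $(\Tr_dx)(u)$ is the sum of the $f^{(q)}(w)$ over $q\mid d$. For any $u$, \eqref{Tp} gives
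\[
y^{\tau+\frac k2}|(\Tr_\ell x)(u)|\le\ell^{1-\frac k2-\tau}\|T_\ell F\|_{\tau,\delta}+\ell^{-2\tau}\|F\|_{\tau,\delta}.
\]
The same bounds hold with $f$ and $g$ interchanged. Hence there is a constant $C$, independent of $F$, $\tau$ and $\delta$, such that
\[
\|F\|_{\tau,\delta}\le C\ell^{-\tau}\|T_\ell F\|_{\tau,\delta}+C4^{-\tau}\|F\|_{\tau,\delta}+\|F\|_{\tau,y_0}.
\]
On choosing $\tau_0$ with $C4^{-\tau_0}\le1/4$, we obtain \eqref{key}.
\end{proof}

\subsection{Proof of Theorem~\ref{finite}}

We will use the following facts from \cite[Ch.~IV, \S5]{Kat}. Let $T$ be a bounded operator on a Banach space, and suppose that $T-\lambda$ has finite-dimensional kernel and closed range for all $\lambda$ in an open disc. Then $\dim\ker(T-\lambda)$ is constant outside a subset with no accumulation point in the disc. If $T-\lambda$ is invertible at some point of the disc, then the spectrum of $T$ in the disc consists of isolated eigenvalues of finite algebraic multiplicity.

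Fix distinct primes $\ell,\ell'>8\sqrt N$ not dividing $N$, and let $E(\lambda)$ be the kernel of $T_\ell-\lambda$ on $V$. Suppose that $\tau\ge\tau_0$ and $|\lambda|\le\ell^\tau/(4C)$. Letting $\delta\to0$ in \eqref{key}, we see that $E(\lambda)\subset X_\tau$. By the compactness property of $\|\cdot\|_{\tau,y_0}$ noted above, the same inequality shows that $T_\ell-\lambda$ has finite-dimensional kernel and closed range on every closed $T_\ell$-stable subspace of $X_\tau$. Since $\tau$ can be arbitrarily large, $\dim E(\lambda)$ is equal to a constant $\rho$ outside a closed discrete subset $\Omega$ of $\C$.

We claim that $\rho=0$. Let $\lambda'$ be an eigenvalue of $T_{\ell'}$ on $E(\lambda)$. We can take $\tau$ above with $\ell^\tau\ll1+|\lambda|$. Then \eqref{Tbound} gives $|\lambda'|\ll(1+|\lambda|)^\vartheta$, where $\vartheta=\log\ell'/\log\ell$. Interchanging the two primes, we obtain
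\begin{equation}\label{compare}
1+|\lambda'|\asymp(1+|\lambda|)^\vartheta .
\end{equation}

The function $\Delta(\lambda):=\det(T_{\ell'}|_{E(\lambda)})$ is holomorphic outside $\Omega$. To see this, let $\lambda_0\notin\Omega$, take $\tau$ large and write $X_\tau=E(\lambda_0)\oplus X'$ with $X'$ closed. For $\lambda$ near $\lambda_0$, the operator $T_\ell-\lambda$ is uniformly bounded below on $X'$. The projection $E(\lambda)\to E(\lambda_0)$ is thus injective, and hence bijective. Let $v(\lambda)\in E(\lambda)$ be the preimage of a fixed vector. Then $v(\lambda)-v(\mu)\in X'$ and
\[
(T_\ell-\lambda)\big(v(\lambda)-v(\mu)\big)=(\lambda-\mu)v(\mu).
\]
This shows first that $v$ is continuous, and then that its difference quotients converge. So $E(\lambda)$ has a basis depending holomorphically on $\lambda$, as required.

By \eqref{compare}, $\Delta$ extends to an entire function with $|\Delta(\lambda)|\asymp|\lambda|^{\rho\vartheta}$ as $|\lambda|\to\infty$. It is therefore a polynomial of degree $\rho\vartheta$. Since $\vartheta$ is irrational, $\rho=0$.

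Now put $Y:=X_{\sigma+1}$ and let $r$ be the norm of $T_\ell$ on $Y$. Choose $\tau\ge\max(\tau_0,\sigma+1)$ such that $r_1:=\ell^\tau/(4C)>r$, and let $\overline Y$ be the closure of $Y$ in $X_\tau$. If $r<|\lambda|<r_1$ and $\lambda\notin\Omega$, then $T_\ell-\lambda$ is injective on $\overline Y$, and its range is closed and contains $Y$. So it is invertible on $\overline Y$. We can therefore choose $r'\in(r,r_1)$ such that the Riesz projection
\[
\Pi=\frac1{2\pi i}\int_{|\lambda|=r'}(\lambda-T_\ell)^{-1}d\lambda
\]
is defined on $\overline Y$ and has finite rank. For $F\in Y$ and $|\lambda|=r'$ we have $(\lambda-T_\ell)^{-1}F=\sum_{j\ge0}\lambda^{-j-1}T_\ell^jF$, so that $\Pi F=F$. Hence $Y$ is finite-dimensional, and so is $V_\sigma$. \qed

\section{The converse theorem}\label{converse}

We can now state our main result in general.

\begin{theorem}\label{main}
Let $N$ and $k$ be positive integers, let $\xi$ be a Dirichlet character modulo $N$ with $\xi(-1)=(-1)^k$, and let $\sigma>0$. Almost every fraction $a/q$ has the following property.

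Let $(f,g)$ be any element of $V_\sigma$ and let $Nab\equiv-1\bmod q$. Suppose that $\Lambda_f(s,a/q)$ and $\Lambda_g(s,b/q)$ continue to entire functions of finite order and satisfy \eqref{extra} for some $\epsilon\in\C$. Then $f\in M_k(\Gamma_0(N),\xi)$ and $g=f|W_N$.
\end{theorem}

\begin{remark}
Conversely, let $f\in M_k(\Gamma_0(N),\xi)$ vanish at the cusps $0$ and $\infty$, and let $g=f|W_N$. By \eqref{matrix} and Lemma~\ref{hecke}, \eqref{extra} then holds for every fraction with $\epsilon=\xi(q)$, and $(f,g)\in V_k$. So for $\sigma\ge k$ the theorem characterises these forms. Also, a finite union of sets of density zero has density zero, so one fraction can serve any finite collection of triples $(k,\xi,\sigma)$.
\end{remark}

The proof rests on two propositions. Let $\cO$ be the space of holomorphic functions on $\HH$, and let $\cO_{\rm fin}$ be the subspace of those $h$ for which the translates $h|\gamma$, $\gamma\in\Gamma$, span a finite-dimensional space.

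\begin{proposition}\label{finitespan}
If $(f,g)\in V$ and $f\in\cO_{\rm fin}$, then $f\in M_k(\Gamma_0(N),\xi)$.
\end{proposition}

\begin{proof}
Consider the functions $h\in\cO$ whose translates by the powers of $S_1$ span a finite-dimensional space. They form a space which is stable under $S_x$ for all $x\in\R$. It is the direct sum of the generalised eigenspaces of $S_1$. An element with eigenvalue $e(\nu_0)$ is uniquely a finite sum $e(\nu_0z)\sum_jz^jh_j(z)$ with each $h_j$ holomorphic and of period $1$. Expanding the $h_j$ in Fourier series, we obtain
\[
h(z)=\sum_{\nu\in\C}P_\nu[h](z)\,e(\nu z),\qquad P_\nu[h]\in\C[z].
\]
The maps $P_\nu$ are linear and satisfy
\begin{equation}\label{shift}
P_\nu[h|S_x](z)=e(\nu x)P_\nu[h](z+x).
\end{equation}

We may assume that $f\ne0$. Let $Y$ be the span of the $f|\gamma$, and choose a basis of $Y$ containing $f$. Fix $\nu\ne0$. Since $\Gamma$ is finitely generated, there is a finitely generated subfield $K$ of $\C$ which contains the matrix entries of all $\gamma\in\Gamma$ acting on $Y$, the values of $\xi$, the number $e(\nu)$, and the coefficients of $P_\nu[h]$ for all $h$ in the basis. Then $P_\nu[D_\gamma]\in K[z]$ for every $\gamma\in\Gamma$.

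We claim that $\omega:=e(\nu/q)$ has degree at least $q-1$ over $K$ for every large prime $q$. If $\nu\notin\Q$, then $e(\nu)$ is not a root of unity. As $K$ is finitely generated, $e(\nu)$ is then a $q$-th power in $K$ for only finitely many primes $q$, and for all other primes $X^q-e(\nu)$ is irreducible over $K$. If $\nu=n/m\in\Q$ and $q\nmid n$, then $\omega^m$ is a primitive $q$-th root of unity. The algebraic numbers in $K$ form a number field $K_0$. When $q$ is unramified in $K_0$, the $q$-th cyclotomic polynomial is irreducible over $K_0$, and hence over $K$. This proves the claim.

For a large prime $q$, \eqref{defect} and \eqref{shift} give
\[
\sum_{a=1}^{q-1}\omega^aP_\nu[D_{\gamma_{q,a}}]\Big(z+\frac aq\Big)=0.
\]
Since $\omega,\dots,\omega^{q-1}$ are linearly independent over $K$, we get $P_\nu[D_{\gamma_{q,a}}]=0$ for $1\le a<q$. As $D_{\gamma S_j}=D_\gamma|S_j$ for $j\in\Z$, it follows that $P_\nu[D_\gamma]=0$ whenever the upper left entry of $\gamma$ is a large prime.

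Now let $\gamma\in\Gamma$ be arbitrary. If $\gamma$ is upper triangular, then $D_\gamma=0$. Otherwise, by Dirichlet's theorem, the upper left entry of $S_n\gamma$ is a large prime for a suitable $n\in\Z$, and $D_{S_n\gamma}=D_\gamma$. Thus $P_\nu[D_\gamma]=0$ for all $\gamma\in\Gamma$ and all $\nu\neq0$, which means that every $D_\gamma$ is a polynomial.

The function $D_\gamma|U=D_{\gamma U}-\xi(\gamma)D_U$ is then also a polynomial. On the other hand, it equals $(Nz+1)^{-k}D_\gamma(z/(Nz+1))$, which tends to $0$ as $z\to\infty$ because $k\ge1$. Hence $D_\gamma=0$, that is, $f|\gamma=\xi(\gamma)f$ for all $\gamma\in\Gamma$. Holomorphy at the cusps follows from the polynomial growth of the coefficients.
\end{proof}

Let $\cP\subset\Z^2$ be the set of top rows of elements of $\Gamma$. The group $\Gamma$ acts on it by right multiplication.

\begin{proposition}\label{moving}
Let $X$ be a complex vector space with a right linear action of $\Gamma$, and suppose that it has no non-zero finite-dimensional $\Gamma$-stable subspace. Let $A\subset X$ be a finite-dimensional subspace with $A|U=A$. For $v\in\cP$, put $A_v:=A|\gamma$, where $\gamma\in\Gamma$ has top row $v$. Then
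\[
\#\{v\in\cP:\ |v|\le R,\ A_v\cap A\ne0\}=o(R^2)\qquad\text{as }R\to\infty.
\]
\end{proposition}

\begin{proof}
We may assume that $X$ is spanned by the $A_v$. It is then the union of an increasing sequence of finite-dimensional subspaces $A=Y_1\subset Y_2\subset\cdots$. Let $\beta\cP$ be the compact space of ultrafilters on $\cP$.

\smallskip\noindent\emph{Step 1: a subspace attached to each ultrafilter.}
Given $\mathfrak p\in\beta\cP$, we say that a finite-dimensional subspace $\Sigma\subset X$ is \emph{admissible} if
\[
\{v\in\cP:A_v\cap Y\subset\Sigma\}\in\mathfrak p\qquad\text{for every finite-dimensional }Y\subset X.
\]
It is enough to check this for the spaces $Y_j$. The integers $\lim_{v\to\mathfrak p}\dim(A_v\cap Y_j)$ are non-decreasing in $j$ and at most $\dim A$, and $Y_j$ is admissible once they have reached their maximum. The intersection of two admissible subspaces is admissible, so there is a smallest one, which we call $\Sigma(\mathfrak p)$. Since $A_{v\gamma}=A_v|\gamma$, we have
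\begin{equation}\label{equivariant}
\Sigma(\mathfrak p\gamma)=\Sigma(\mathfrak p)|\gamma\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

The sum of those $A_v\cap Y_j$ which are contained in $\Sigma(\mathfrak p)$ is admissible, so it equals $\Sigma(\mathfrak p)$. Thus $\Sigma(\mathfrak p)$ is a finite sum of spaces $A_v\cap Y_j$, and it takes only countably many values as $\mathfrak p$ varies. For each finite-dimensional $\Sigma$, the set $\{\mathfrak p:\Sigma(\mathfrak p)\subset\Sigma\}$ is an intersection of clopen sets. It follows that the sets $\mathcal B_\Sigma:=\{\mathfrak p:\Sigma(\mathfrak p)=\Sigma\}$ form a countable Borel partition of $\beta\cP$.

\smallskip\noindent\emph{Step 2: an invariant measure.}
Suppose that the count in the statement is at least $cR_n^2$, for some $c>0$ and some sequence $R_n\to\infty$. On $\R^2\times\beta\cP$ consider the measures
\[
\mu_n:=R_n^{-2}\sum_{v\in\cP}\delta_{(v/R_n,\,v)}.
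\]
They are invariant under the diagonal action of $\Gamma$ and uniformly bounded on each compact set. Let $\mu$ be a weak-$*$ cluster point. It is a $\Gamma$-invariant Radon measure, and its projection to $\R^2$ is at most Lebesgue measure, because $\cP\subset\Z^2$.

Let $\mathcal E$ be the clopen set of ultrafilters containing $\{v:A_v\cap A\ne0\}$. By assumption $\mu(\R^2\times\mathcal E)\ge c$, and $\Sigma(\mathfrak p)\ne0$ for all $\mathfrak p\in\mathcal E$. So there is a subspace $\Sigma_0\ne0$ with $\mu(\R^2\times\mathcal B_{\Sigma_0})>0$.

For each $\Sigma$, let $\phi_\Sigma$ be the Lebesgue density of the projection to $\R^2$ of the restriction of $\mu$ to $\R^2\times\mathcal B_\Sigma$. By \eqref{equivariant}, almost everywhere we have
\begin{equation}\label{densities}
\phi_{\Sigma|\gamma}(x\gamma)=\phi_\Sigma(x)\qquad\text{and}\qquad\sum_\Sigma\phi_\Sigma(x)\le1.
\end{equation}

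\smallskip\noindent\emph{Step 3: the stabiliser of $\Sigma_0$.}
Let $G=\SL_2(\R)$ and let $\Gamma'$ be the stabiliser of $\Sigma_0$ in $\Gamma$. The formula $\Phi(h):=\phi_{\Sigma_0}((1,0)h)$ defines a function on $G/\Gamma'$ with values in $[0,1]$, which is not zero almost everywhere. By \eqref{densities},
\[
\int_{G/\Gamma'}\Phi(h)\,dh=\int_{G/\Gamma}\sum_{\gamma\in\Gamma/\Gamma'}\phi_{\Sigma_0|\gamma^{-1}}\big((1,0)h\big)\,dh\le\operatorname{vol}(G/\Gamma)<\infty .
\]
So $\Phi$ is a non-zero vector of $L^2(G/\Gamma')$. It is fixed under left translation by the lower triangular unipotent subgroup. By the Howe--Moore theorem \cite{HM}, a vector of a unitary representation of $G$ which is fixed by a non-compact closed subgroup is fixed by $G$. Hence $\Phi$ is constant, and $G/\Gamma'$ has finite volume.

Thus $\Gamma'$ has finite index in $\Gamma$. The sum of the translates of $\Sigma_0$ is then a non-zero finite-dimensional $\Gamma$-stable subspace of $X$, which is a contradiction.
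\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that $X:=\cO/\cO_{\rm fin}$ has no non-zero finite-dimensional $\Gamma$-stable subspace. Suppose that the classes of $h_1,\dots,h_n$ span a $\Gamma$-stable subspace. For $\gamma$ in a finite symmetric generating set of $\Gamma$, each $h_i|\gamma$ differs from a linear combination of the $h_j$ by an element of $\cO_{\rm fin}$. These finitely many elements lie in a finite-dimensional $\Gamma$-stable space $Y_0$. Then $Y_0+\sum_i\C h_i$ is $\Gamma$-stable, so all $h_i$ lie in $\cO_{\rm fin}$.

Let $A$ be the image in $X$ of $\{f:(f,g)\in V_\sigma\}$. It is finite-dimensional by Theorem~\ref{finite}, and it is fixed pointwise by $U$. By Proposition~\ref{moving}, almost every fraction $a/q$ satisfies
\begin{equation}\label{good}
(A|\gamma_{q,a})\cap A=0.
\end{equation}
Fix such a fraction, and let $(f,g)\in V_\sigma$ satisfy the hypotheses of the theorem. By Lemma~\ref{translate} we have $f=\epsilon f|\gamma_{q,a}$, so the class of $f$ lies in the intersection \eqref{good}. Hence $f\in\cO_{\rm fin}$, and Proposition~\ref{finitespan} shows that $f\in M_k(\Gamma_0(N),\xi)$. The identity $g=f|W_N$ is the case $q=1$ of \eqref{modrel}.
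\end{proof}

\begin{remark}
Condition \eqref{good} is unchanged when $\gamma_{q,a}$ is multiplied on either side by a power of $S_1$. By Dirichlet's theorem, it therefore holds for infinitely many fractions with prime denominator.
\end{remark}

\subsection{The case of Euler products}

In the presence of an Euler product, the functional equations of the twists by Ramanujan sums follow from the untwisted one. We obtain a converse theorem with two functional equations, in which the factors at the primes dividing $N$ are arbitrary.

\begin{corollary}\label{euler}
Let $N$, $k$, $\xi$, $\sigma$ and $a/q$ be as in Theorem~\ref{main}, and let $Nab\equiv-1\bmod q$. Let $f_n,g_n=O(n^\sigma)$ be such that, for some $\lambda_p\in\C$,
\begin{align*}
\sum_{n=1}^\infty\frac{f_n}{n^s}&=\Big(\sum_{d\mid N^\infty}\frac{f_d}{d^s}\Big)\prod_{p\nmid N}\big(1-\lambda_pp^{-s}+\xi(p)p^{k-1-2s}\big)^{-1},\\
\sum_{n=1}^\infty\frac{g_n}{n^s}&=\Big(\sum_{d\mid N^\infty}\frac{g_d}{d^s}\Big)\prod_{p\nmid N}\big(1-\overline{\xi(p)}\lambda_pp^{-s}+\overline{\xi(p)}p^{k-1-2s}\big)^{-1}.
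\end{align*}
Suppose that $\Lambda_f(s)$, $\Lambda_g(s)$, $\Lambda_f(s,a/q)$ and $\Lambda_g(s,b/q)$ continue to entire functions of finite order, that $\Lambda_f(s)=i^kN^{k/2-s}\Lambda_g(k-s)$, and that \eqref{extra} holds for some $\epsilon\in\C$. Then $f\in M_k(\Gamma_0(N),\xi)$.
\end{corollary}

\begin{proof}
The Euler products give $T_p(f,g)=\lambda_p(f,g)$ for all $p\nmid N$. By \eqref{recursion}, $T_m(f,g)$ is a scalar multiple of $(f,g)$ for every $m\in\cD$. Since $f|W_N=g$ by Lemma~\ref{hecke}, Lemma~\ref{stable} shows that $(f,g)\in V_\sigma$, and Theorem~\ref{main} applies.
\end{proof}

Theorem~\ref{special} follows on taking $\xi$ trivial, $\sigma=k$ and $g=\pm i^{-k}f$. (If $\epsilon=0$ there, then $f=0$. Otherwise the functional equation gives the continuation of $\Lambda_f(s,b/q)$.)

\subsection{Other kinds of modular objects}

Proposition~\ref{finitespan} also rules out several natural sources of counterexamples to the conjecture of \cite{BBB}, without any additional twist. Second-order forms arise in this connection in the work of Farmer and Wilson \cite{FW}.

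\begin{corollary}
Let $(f,g)\in V$ and let $\Gamma'$ be a subgroup of finite index in $\Gamma_0(N)$, not necessarily a congruence subgroup. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $f$ is a component of a vector-valued form of weight $k$ for a finite-dimensional representation of $\Gamma'$, not necessarily unitary or semisimple;
\item[(ii)] $f|\gamma$ and $f$ have the same absolute value for all $\gamma\in\Gamma'$;
\item[(iii)] $f|\gamma-f\in M_k(\Gamma')$ for all $\gamma\in\Gamma'$.
\end{enumerate}
Then $f\in M_k(\Gamma_0(N),\xi)$.
\end{corollary}

\begin{proof}
In case (ii), the open mapping theorem shows that $f|\gamma$ is a constant multiple of $f$. So in each case the translates of $f$ by $\Gamma'$ span a finite-dimensional space. Since $\Gamma'$ has finite index, $f\in\cO_{\rm fin}$, and Proposition~\ref{finitespan} applies.
\end{proof}

{\footnotesize
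\begin{thebibliography}{BCOZ20}

\bibitem[BBB+18]{BBB}
S.~Bettin, J.~W. Bober, A.~R. Booker, B.~Conrey, M.~Lee, G.~Molteni, T.~Oliver, D.~J. Platt, and R.~S. Steiner, \emph{A conjectural extension of Hecke's converse theorem}, Ramanujan J. \textbf{47} (2018), no.~3, 659--684.

\bibitem[BCOZ20]{BCOZ}
B.~Bedert, G.~Cooper, T.~Oliver, and P.~Zhang, \emph{Twisting moduli for $GL(2)$}, arXiv:2003.02557 (2020).

\bibitem[BLZ26]{BLZ}
A.~R. Booker, M.~Lee, and N.~Zubrilina, \emph{Towards a twistless converse theorem}, arXiv:2611.07921 (2026).

\bibitem[Boo19]{Boo}
A.~R. Booker, \emph{A converse theorem without root numbers}, Mathematika \textbf{65} (2019), 862--873.

\bibitem[CF95]{CF}
J.~B. Conrey and D.~W. Farmer, \emph{An extension of Hecke's converse theorem}, Internat. Math. Res. Notices (1995), no.~9, 445--463.

\bibitem[Cob69]{Cob}
A.~Cobham, \emph{On the base-dependence of sets of numbers recognizable by finite automata}, Math. Systems Theory \textbf{3} (1969), 186--192.

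\bibitem[DPZ02]{DPZ}
A.~Diaconu, A.~Perelli, and A.~Zaharescu, \emph{A note on $GL_2$ converse theorems}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002), 621--624.

\bibitem[Fur67]{Fur}
H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem[FW04]{FW}
D.~W. Farmer and K.~Wilson, \emph{Converse theorems assuming a partial Euler product}, arXiv:math/0408221 (2004).

\bibitem[Hec36]{Hec}
E.~Hecke, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch ihre Funktionalgleichung}, Math. Ann. \textbf{112} (1936), 664--699.

\bibitem[HM79]{HM}
R.~E. Howe and C.~C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. \textbf{32} (1979), 72--96.

\bibitem[Kat76]{Kat}
T.~Kato, \emph{Perturbation theory for linear operators}, second ed., Springer, Berlin, 1976.

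\bibitem[Miy89]{Miy}
T.~Miyake, \emph{Modular forms}, Springer, Berlin, 1989.

\bibitem[Neu54]{Neu}
B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem[Ste16]{Ste}
R.~S. Steiner, \emph{Near counterexamples to Weil's converse theorem}, arXiv:1606.06923 (2016).

\bibitem[Wei67]{Wei}
A.~Weil, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch Funktionalgleichungen}, Math. Ann. \textbf{168} (1967), 149--156.

\bibitem[Zha26]{Zha}
P.~Zhang, \emph{Twisting-free converse theorems for $\Gamma_0(32)$ and $\Gamma_0(36)$}, arXiv:2611.00850 (2026).

\end{thebibliography}
}

\end{document}
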